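\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Rest frames and angular momentum at null infinity \\ for arbitrarily strong radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A cut of null infinity is called nice if its supermomentum is that of a single massive particle. Moreschi conjectured that a radiating spacetime carries a four-parameter family of nice sections which do not cross under timelike displacement, and this is known when the news is small. We construct such a family with no restriction on the size of the news or of the recoil. The family is canonical. It is smooth and contains every nice section if the news satisfies an explicit bound, which is optimal in the limit of small recoil. For stronger news the family may jump, and we exhibit radiative data for which no continuous family exists. The construction also assigns to every cut an angular momentum and a center of mass which are Lorentz covariant, free of supertranslation ambiguity, and continuous in the cut.
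\end{abstract}

\maketitle

\section{Introduction}

In special relativity, angular momentum is measured about a point. The points of $\mathbb{R}^{3,1}$ can be recognized at null infinity, where their light cones form a four-parameter family of cuts. Two such cuts are disjoint exactly when the points are timelike separated. Two obstacles arise when this picture is carried over to a radiating spacetime. The asymptotic symmetry group \cite{Bondi, Sachs} contains the supertranslations, which move any cut to any other. Moreover, although a stationary epoch has preferred cuts \cite{NP}, the preferred cuts of two such epochs differ by a supertranslation. It is therefore unclear how angular momenta at different times should be compared \cite{Penrose}.

Moreschi \cite{Moreschi88} proposed to select the cuts on which a certain supermomentum is at rest, and called them nice sections. He conjectured that there is a four-parameter family of them, and that a timelike displacement of the parameter moves the whole cut to the future. Nice sections underlie his definition of intrinsic angular momentum \cite{Moreschi04, Gallo}, and they are used in numerical relativity under the name of superrest frames \cite{Mitman}. Dain and Moreschi \cite{MD, DM} proved the conjecture under a smallness assumption on the news. To our knowledge, the case of large news has remained open.

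We settle that case here. Existence and non-crossing hold for arbitrary news (Theorem 1). The family is unique and smooth under an explicit bound (Theorem 2). For strong news, the conjecture is false if the family is also required to be continuous (Theorem 3). The main point is that the nice section equation can be written as a fixed point problem for a relative entropy, which is monotone in the cut by Jensen's inequality.

The same functional identifies the origins at all retarded times with the points of one Minkowski space, and this leads to a covariant angular momentum (Theorem 4). Supertranslation invariant definitions were given in \cite{CWWY, JP1}. They use a decomposition into spherical harmonics, which is not preserved by boosts. We refer to \cite{JP2} for this difficulty and another way around it, and to \cite{FHT} for an approach that enlarges the symmetry group.

\section{\label{sec:def}Definition of nice sections}

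We identify future null infinity with $\mathbb{R}\times S^2$ by Bondi coordinates $(u,n)$, where $n$ is a unit vector in $\mathbb{R}^3$. The round metric, its connection and its Laplacian are $\sigma_{AB}$, $\nabla$ and $\Delta$. All integrals over $S^2$ are taken with respect to the rotation invariant measure of total mass one.

Let $m$ be the mass aspect, $C_{AB}$ the shear and $N_{AB}=\partial_u C_{AB}$ the news. They are assumed to be smooth. Set
\[
\hat m=m-\tfrac14\nabla^A\nabla^B C_{AB},\qquad \rho=\tfrac18 N_{AB}N^{AB},\qquad D=\tfrac14\Delta(\Delta+2).
\]
The kernel of $D$ consists of the translations $a(n)=a^0-\mathbf{a}\cdot n$. A translation is nonnegative exactly when $(a^0,\mathbf{a})$ is future causal or zero, and positive exactly when $(a^0,\mathbf{a})$ is future timelike.

We use the following standard facts \cite{Moreschi88, DM, CKWWY}. The Einstein equation gives
\begin{equation}\label{loss}
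\partial_u\hat m=-\rho .
\end{equation}
In the Bondi coordinates $\bar u=u-f(n)$, the quantities $C_{AB}$ and $\hat m$ at a given point become
\begin{equation}\label{super}
C_{AB}-2\nabla_A\nabla_B f+(\Delta f)\sigma_{AB}\quad\text{and}\quad \hat m+Df .
\end{equation}
Under a Lorentz transformation with $\bar u=\Omega u$, both $\hat m$ and $Df$ are multiplied by $\Omega^{-3}$.

A cut is the graph $u=f(n)$ of a smooth function, and we denote it by $f$. We write $\hat m(f)$ for the function $n\mapsto\hat m(f(n),n)$, and similarly for other quantities. The supermomentum of the cut is $\hat m(f)+Df$. Its Bondi energy-momentum is
\begin{equation}\label{bondi}
p(f)=(E(f),\mathbf{P}(f))=\int \hat m(f(y),y)\,k_y\,dy,\qquad k_y=(1,y).
\end{equation}
This formula makes sense for every bounded Borel function $f$. For a future timelike vector $p=(E,\mathbf{P})$ with $M^2=E^2-|\mathbf{P}|^2$, let
\[
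\mu^p(n)=\frac{M^4}{(E-\mathbf{P}\cdot n)^3}
\]
be the mass aspect of the Schwarzschild solution with energy-momentum $p$.

\textit{Definition 1 \cite{Moreschi88} - A cut $f$ with future timelike $p(f)$ is a nice section if
\begin{equation}\label{nice}
\hat m(f)+Df=\mu^{p(f)}.
\end{equation}}

Thus the supermomentum of a nice section is constant in its rest frame. The condition does not depend on the Bondi coordinates.

We make two assumptions throughout.

(H1) As $u\to-\infty$, $\hat m(u,\cdot)$ converges pointwise to a smooth function $\hat m_-$.

(H2) $p(c)$ is future timelike for every constant $c$.

The second is the conclusion of the positive mass theorem at null infinity \cite{SY, HP}. If $f\le c$, then $p(f)-p(c)$ is future causal or zero by \eqref{loss}. Hence $p(f)$ is future timelike for every bounded Borel function $f$, and so is the initial energy-momentum $p_-=\int\hat m_-(y)k_y\,dy$. In particular, both assumptions are independent of the coordinates.

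After a boost we have $p_-=(M_0,0)$. The function $M_0-\hat m_-$ is then orthogonal to the kernel of $D$. By \eqref{super}, a supertranslation makes $\hat m_-\equiv M_0$. We call such coordinates \textit{adapted}, and use them from now on. In adapted coordinates,
\begin{equation}\label{emitted}
\hat m=M_0-e,\qquad e(u,y)=\int_{-\infty}^u\rho(u',y)\,du',\qquad p(f)+\int e(f(y),y)\,k_y\,dy=(M_0,0).
\end{equation}
The function $e$ is smooth, nonnegative, and nondecreasing in $u$.

Two adapted systems differ by an isometry of $S^2$ and a translation. Therefore the set of cuts
\[
\mathbb{M}=\{x : x(n)=x^0-\mathbf{x}\cdot n\}
\]
is the same in all of them. It is an affine Minkowski space, and its causal order is the pointwise order of functions.

\section{\label{sec:mono}A monotonicity property}

Let $\phi(z)=z\log z-z+1$ for $z\ge0$. This function is continuous, convex and nonnegative, and $\phi\le1$ on $[0,2]$. For a future causal vector $p=(E,\mathbf{P})$, put
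\[
s(p,n)=2E\,\phi\Big(1-\frac{\mathbf{P}\cdot n}{E}\Big).
\]
Up to a translation, this is the logarithmic supertranslation familiar from the memory effect and from scattering theory \cite{SZ, VV, BDH}. The next identity is known in that context. The particular translation included in $s$ is what matters in Lemma 2.

\textit{Lemma 1 - If $p$ is future timelike, then $Ds(p,\cdot)=\mu^p-E-3\mathbf{P}\cdot n$. Moreover, $Ds(k_y,\cdot)=\delta_y-1-3y\cdot n$ as distributions.}

\textit{Proof.} Let $b=E-\mathbf{P}\cdot n$. Then $\Delta b=2(E-b)$ and $|\nabla b|^2=2Eb-b^2-M^2$. It follows that
\[
(\Delta+2)(b\log b)=-\frac{M^2}{b}+2E\log b+4E-3b,
\]
\[
\Delta\frac1b=\frac{2E}{b^2}-\frac{2M^2}{b^3},\qquad \Delta\log b=\frac{M^2}{b^2}-1 .
\]
Hence $D(2b\log b)=M^4b^{-3}-E-3\mathbf{P}\cdot n$. Since $s(p,\cdot)-2b\log b$ is a translation, the first formula holds.

In particular, for $p=(1,\beta y)$ with $0\le\beta<1$, $\mu^p$ is a probability density with barycenter $\beta y$. As $\beta\to1$ it converges weakly to $\delta_y$, while $s(p,\cdot)$ converges uniformly to $s(k_y,\cdot)$. This gives the second formula. $\Box$

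\textit{Definition 2 - The delay of a bounded Borel function $f$ is the function
\begin{equation}\label{delay}
h[f](n)=s(p(f),n)+\int s(k_y,n)\,e(f(y),y)\,dy .
\end{equation}}

\textit{Lemma 2 - (a) If $f\le g$, then $h[f]\le h[g]$.}

\textit{(b) $0\le h[f]\le 2M_0\log2$, and $h[f]$ has a modulus of continuity that depends only on $M_0$. If $f_j\to f$ pointwise and boundedly, then $h[f_j]\to h[f]$ uniformly.}

\textit{(c) A bounded Borel function $f$ is a nice section if and only if
\begin{equation}\label{fixed}
f=x+h[f]\quad\text{for some } x\in\mathbb{M}.
\end{equation}}

\textit{Proof.} (a) Let $\nu=e(g)-e(f)\ge0$. By \eqref{emitted}, $p(f)=p(g)+\int k_y\,\nu(y)\,dy$. Fix $n$. Then $1-\mathbf{P}(f)\cdot n/E(f)$ is the average of $1-\mathbf{P}(g)\cdot n/E(g)$ and of the numbers $1-y\cdot n$, with weights $E(g)/E(f)$ and $\nu(y)\,dy/E(f)$. Jensen's inequality for $\phi$ gives
\[
s(p(f),n)\le s(p(g),n)+\int s(k_y,n)\,\nu(y)\,dy .
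\]
This is the inequality $h[f]\le h[g]$.

(b) By \eqref{emitted}, $h[f](n)$ is $2M_0$ times the average of $\phi(1-\mathbf{v}\cdot n)$ over a probability measure on $\{|\mathbf{v}|\le1\}$ with barycenter zero. On $[0,2]$ we have $0\le\phi(z)\le z\log2-z+1$, which gives the bounds. The modulus of continuity comes from that of $\phi$ on $[0,2]$. The last assertion follows from dominated convergence.

(c) Lemma 1 and \eqref{emitted} give, in the sense of distributions,
\begin{equation}\label{Dh}
Dh[f]=\mu^{p(f)}+e(f)-M_0=\mu^{p(f)}-\hat m(f).
\end{equation}
So a smooth $f$ satisfies \eqref{nice} if and only if $D(f-h[f])=0$, which is \eqref{fixed}. A bounded Borel solution of \eqref{fixed} is continuous by (b), and satisfies $Df=\mu^{p(f)}-\hat m(f)$. Elliptic regularity gives $f\in W^{4,q}$ for all finite $q$, and then $f$ is smooth by iterating the Schauder estimates. $\Box$

We call $x=f-h[f]$ the \textit{label} of the nice section $f$. The delay and the label are the same in all adapted coordinates.

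\section{Existence of nice sections}

\textit{Theorem 1 - Assume (H1) and (H2). For every $x\in\mathbb{M}$ there is a nice section $f_x$ with label $x$ such that $f_x\le g$ for every nice section $g$ with label $x$. The map $x\mapsto f_x$ is injective, does not depend on the Bondi coordinates, and has the following properties.}

\textit{(a) $x\le f_x\le x+2M_0\log2$, and $f_x-x\to0$ uniformly as $\max x\to-\infty$.}

\textit{(b) If $a$ is a future causal translation, then
\begin{equation}\label{order}
f_{x+a}\ge f_x+a ,
\end{equation}
with equality if the news vanishes between $f_x$ and $f_x+a$. In particular, timelike separated points give disjoint sections.}

\textit{(c) If $a$ is future timelike, then $t\mapsto f_{x+ta}$ is left continuous in the uniform norm and has at most countably many discontinuities.}

\textit{Proof.} We use monotone iteration (see \cite{Amann} for the general method). Set $f_0=x$ and $f_{j+1}=x+h[f_j]$. Since $h\ge0$ we have $f_1\ge f_0$, and Lemma 2(a) shows inductively that the sequence is nondecreasing. It is bounded by $x+2M_0\log2$. By Lemma 2(b) its pointwise limit $f_x$ satisfies \eqref{fixed}, so $f_x$ is a nice section with label $x$.

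Suppose that $g$ is bounded and $g\ge x+h[g]$. Then $g\ge f_0$, and $g\ge f_j$ implies $g\ge x+h[f_j]=f_{j+1}$. Thus
\begin{equation}\label{comparison}
g\ge x+h[g]\quad\Longrightarrow\quad g\ge f_x .
\end{equation}
In particular $f_x$ is the earliest nice section with label $x$. This description involves no choice of coordinates. Injectivity holds because $x=f_x-h[f_x]$.

The bounds in (a) are those of Lemma 2(b). With $c=\max x+2M_0\log2$, we also have $0\le f_x-x\le h[c]$. As $c\to-\infty$, $\int e(c)\to0$ and $p(c)\to(M_0,0)$, so $h[c]\to0$ uniformly.

If $a\ge0$, then \eqref{comparison} applies to $g=f_{x+a}$ and gives $f_{x+a}\ge f_x$. Consequently
\[
f_{x+a}=x+a+h[f_{x+a}]\ge x+a+h[f_x]=f_x+a .
\]
If the news vanishes between $f_x$ and $f_x+a$, these two cuts have the same delay. Then $f_x+a$ is a nice section with label $x+a$, and equality follows from the minimality of $f_{x+a}$. This proves (b).

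For (c), monotonicity and equicontinuity show that the one-sided limits of $f_{x+ta}$ exist uniformly at each $t$. By Lemma 2 they are nice sections with label $x+ta$. The left limit is at most $f_{x+ta}$, so it equals $f_{x+ta}$ by minimality. The right limit is at least $f_{x+ta}$. If they differ, the monotone function $t\mapsto\int f_{x+ta}$ jumps at $t$, and this happens at most countably often. $\Box$

\noindent\textit{Remark - In \cite{MD, DM} a nice section is indexed by its orthogonal projection $\Pi f$ onto the translations. Every value of $\Pi f$ is also attained for arbitrary news. Indeed, by Lemma 2(b) the map $f\mapsto x+h[f]-\Pi h[f]$ is continuous on $C^0(S^2)$ and has relatively compact image. Schauder's theorem gives a fixed point, which is nice by Lemma 2(c).}

\section{Uniqueness and smooth dependence}

We first compute the variation of the delay. For $|\mathbf{v}|<1$, write $z=1-y\cdot n$ and $w=1-\mathbf{v}\cdot n$, and define
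\[
K_{\mathbf{v}}(n,y)=2\big(z\log z-z\log w-z+w\big)=2w\,\phi(z/w)\ge0 .
\]
If $\mathbf{v}=\mathbf{P}/E$, the derivative of $s(\cdot,n)$ at $p$ in the direction $k_y$ is $2(z\log w+1-w)$. Subtracting it from $s(k_y,n)$ gives $K_{\mathbf{v}}(n,y)$. Given two cuts $f$ and $g$, let $f_\tau=f+\tau(g-f)$ and $\mathbf{v}_\tau=\mathbf{P}(f_\tau)/E(f_\tau)$. Then \eqref{emitted} and \eqref{delay} yield
\begin{equation}\label{variation}
h[g]-h[f]=\int_0^1\!\!\int K_{\mathbf{v}_\tau}(\cdot,y)\,\rho(f_\tau(y),y)\,(g-f)(y)\,dy\,d\tau .
\end{equation}

Next we integrate the kernel in $n$. We have $\int z\,dn=\int w\,dn=1$ and $\int z\log z\,dn=\log2-\frac12$. We expand $-\log w=\sum_{j\ge1}(\mathbf{v}\cdot n)^j/j$ and use
\[
\int(\mathbf{v}\cdot n)^{2j}dn=\frac{|\mathbf{v}|^{2j}}{2j+1},\qquad \Big|\int(y\cdot n)(\mathbf{v}\cdot n)^{2j-1}dn\Big|\le\frac{|\mathbf{v}|^{2j-1}}{2j+1}.
\]
The remaining terms are odd in $n$. For $|\mathbf{v}|\le\beta$ we obtain
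\begin{equation}\label{kappa}
\int K_{\mathbf{v}}(n,y)\,dn\le\kappa(\beta):=2\log2-1+2\sum_{j\ge1}\Big(\frac{\beta^{2j}}{2j(2j+1)}+\frac{\beta^{2j-1}}{4j^2-1}\Big).
\end{equation}
The function $\kappa$ increases from $\kappa(0)=2\log2-1$ to $\kappa(1)=2$.

\textit{Theorem 2 - Assume (H1) and (H2). Suppose that, in adapted coordinates, $\rho\le\lambda$ and $|\mathbf{P}(f)|\le\beta E(f)$ for all cuts, where $\beta\le1$ and $\lambda\kappa(\beta)<1$. Then every nice section is one of the $f_x$, and $f_x(n)$ is smooth in $(x,n)$. The sections along any timelike line of $\mathbb{M}$ form a smooth foliation of null infinity. In particular, this holds with no assumption on the recoil if $\sup\rho<1/2$.}

\textit{Proof.} By \eqref{variation} and \eqref{kappa},
\[
\|h[g]-h[f]\|_{L^1}\le\lambda\kappa(\beta)\|g-f\|_{L^1}.
\]
So two nice sections with the same label coincide.

Fix $k\ge0$. By \eqref{delay}, \eqref{Dh} and elliptic regularity, $h$ is a smooth map from $C^k(S^2)$ to $C^{k+3}(S^2)$. Its derivative $A$ at $f_x$ is therefore compact on $C^k$. The operator $A$ has a nonnegative kernel, and its norm on $L^1$ is less than one. Hence $I-A$ is injective, and thus invertible, on $C^k$. The implicit function theorem and uniqueness show that $x\mapsto f_x$ is smooth into $C^k$.

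For a future timelike translation $a$, we have $\partial_tf_{x+ta}\ge a>0$ by \eqref{order}. Since $f_x-x$ is bounded, $(t,n)\mapsto(f_{x+ta}(n),n)$ is a diffeomorphism of $\mathbb{R}\times S^2$ onto null infinity. $\Box$

\section{Nice sections under strong radiation}

The news is freely specifiable at null infinity. The examples in this section are sets of data there, which is all that equation \eqref{nice} involves. We do not construct global spacetimes that induce them.

Let $(\theta,\varphi)$ be polar coordinates with poles $\pm y_0$, where $y_0=(0,0,1)$. Let $\zeta(\theta)$ be a smooth function that vanishes near the poles and satisfies $\zeta(\pi-\theta)=\zeta(\theta)$. Let $\chi(u)$ be smooth and supported in $[-2,2]$, with $0\le\chi\le1$. We take
\begin{equation}\label{example}
N=2\chi(u)\zeta(\theta)\,(d\theta^2-\sin^2\theta\,d\varphi^2),\qquad\text{so that}\qquad\rho=\chi^2\zeta^2,
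\end{equation}
with $C_{AB}=0$ and $m=M_0$ for $u\le-2$. Let $\Lambda=\int\zeta^2$. The luminosity $-dE/du$ is at most $\Lambda$, and the radiated energy is at most $4\Lambda$. For $M_0>8\Lambda$, (H1) and (H2) hold, and every cut satisfies
\begin{equation}\label{recoil}
\frac{|\mathbf{P}(f)|}{E(f)}\le\frac{4\Lambda}{M_0-4\Lambda}.
\end{equation}

We first show that the constant in Theorem 2 is optimal as $\beta\to0$.

\textit{Proposition 1 - For every $\lambda>1/\kappa(0)$ there are data with $\rho\le\lambda$ and arbitrarily small recoil for which $x\mapsto f_x$ is discontinuous.}

\textit{Proof.} Let $\epsilon>0$ be small. Choose $\zeta^2=\lambda q$ with $0\le q\le1$ and $\int(1-q)\le\epsilon$. Choose $\chi$ supported in $[0,2]$ and equal to one on $[\epsilon,1]$. By \eqref{recoil} the recoil is as small as we wish when $M_0$ is large.

Consider the constant labels $x=t$. All iterates in the proof of Theorem 1 are even under $n\mapsto-n$. So $\mathbf{P}(f_t)=0$, and
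\begin{equation}\label{even}
f_t=t+\int s(k_y,\cdot)\,e(f_t(y),y)\,dy .
\end{equation}
We have $f_t=0$ at $t=0$ and $f_t\ge1$ at $t=1$. If the family were continuous, there would be $t\in(0,1]$ with $\max f_t=1$. For this $t$ we have $0\le f_t\le1$, and so
\[
\lambda q\,(f_t-\epsilon)\le e(f_t)\le\lambda f_t .
\]
Let $F=\int f_t$. Integrating \eqref{even} gives $F\ge\lambda\kappa(0)(F-2\epsilon)$, hence $F\le2\epsilon\lambda\kappa(0)/(\lambda\kappa(0)-1)$. On the other hand, $s(k_y,n)\le2$ and $t\le F$, so \eqref{even} gives $1\le(1+2\lambda)F$. These inequalities are incompatible for small $\epsilon$. $\Box$

One might hope to remove the jumps by indexing the nice sections differently. Two narrow opposite beams rule this out.

\textit{Theorem 3 - For every $\Lambda>1$ there are data satisfying (H1) and (H2), with compactly supported news and luminosity at most $\Lambda$, that admit no map $x\mapsto g_x$ from $\mathbb{M}$ to the nice sections with all of the following properties: it is continuous in the uniform norm, $g_x-x$ is bounded uniformly in $x$, and $g_{x+t}\ge g_x$ for all constants $t\ge0$.}

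\textit{Proof.} Take data \eqref{example} with $\chi=1$ on $[-1,1]$ and $\int\zeta^2=\Lambda$. Let $\zeta$ be supported in the union $U$ of the two polar caps of radius $\delta$. Define
\[
L\psi=\frac1\Lambda\int\zeta^2\psi-\int\psi,\qquad B\psi=\Big(\psi(y_0),\ \psi(-y_0),\ \int\psi\,n^1,\ \int\psi\,n^2\Big).
\]
The functional $L$ vanishes on translations, because $\zeta^2$ is even. The map $B$ restricts to an isomorphism from the translations onto $\mathbb{R}^4$.

We choose $M_0$ and then $\delta$ so that two conditions hold. The first is
\begin{equation}\label{LK}
L\,K_{\mathbf{v}}(\cdot,y)\ge\frac1\Lambda\quad\text{whenever } y\in U \text{ and } \mathbf{v}=\mathbf{P}(f)/E(f) \text{ for a cut } f.
\end{equation}
To arrange this, let $3\epsilon=1-1/\Lambda$. By \eqref{recoil} we can fix $M_0$, independently of $\delta$, so that $|K_{\mathbf{v}}-K_0|\le\epsilon$. As $\delta\to0$, uniformly for $y\in U$,
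\[
L\,K_0(\cdot,y)\to\phi(0)+\phi(2)-\kappa(0)=1 .
\]
Since $|L\psi|\le2\sup|\psi|$, \eqref{LK} holds for small $\delta$.

The second condition is that every nice section $f$ with $Bf=0$ satisfies $|f|\le\frac12$ on $U$. The label $x$ of such a section satisfies $Bx=-Bh[f]$, so it is bounded in terms of $M_0$. By Lemma 2(b), $f$ then has a modulus of continuity that depends only on $M_0$. Since $f(\pm y_0)=0$, the condition holds for small $\delta$.

Suppose now that a map $x\mapsto g_x$ as in the statement exists. The map $x\mapsto Bg_x$ is continuous and lies at bounded distance from a linear isomorphism. By Brouwer's theorem it has a zero $x_*$. Put $f=g_{x_*}$. The path $t\mapsto g_{x_*+t}$ is continuous, nondecreasing and unbounded. So it contains a section $g$ for which $\psi=g-f$ is nonnegative and has maximum $\frac12$.

On $U$ all the functions $f+\tau\psi$, $0\le\tau\le1$, take values in $[-1,1]$, where $\chi=1$. Since $f$ and $g$ are nice, $\psi-(h[g]-h[f])$ is a translation. Applying $L$ to \eqref{variation} and using \eqref{LK}, we obtain
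\[
\frac1\Lambda\int\zeta^2\psi-\int\psi=L\psi=L(h[g]-h[f])\ge\frac1\Lambda\int\zeta^2\psi .
\]
This contradicts $\int\psi>0$. $\Box$

By Lemma 2(b), the boundedness condition in Theorem 3 is automatic for a family indexed by $\Pi g_x=x$.

\section{Angular momentum and center of mass}

We identify the Lie algebra of the Lorentz group with the conformal Killing fields $Y$ of $S^2$. For a cut $b$, the unique asymptotic symmetry that projects to $Y$ and is tangent to $b$ is
\[
\xi_{Y,b}=Y+\Big(\tfrac12(u-b)\,\mathrm{div}\,Y+Y(b)\Big)\partial_u .
\]

Let $Q(\xi;f)$ be the Dray--Streubel charge of an asymptotic symmetry $\xi$ on the cut $f$. We need the following known properties \cite{DS, WZ, FN, CPWWWY}. The charge is linear in $\xi$, and is determined by $\xi$ and the geometry near the cut, independently of the coordinates. For fixed $\xi$, it is continuous under uniform convergence of cuts, and it takes the same value on two cuts with no news between them. Finally, $Q(\alpha\partial_u;f)$ is the integral of $\alpha$ against the mass aspect at $\bar u=0$ in the coordinates $\bar u=u-f$. By \eqref{super} and an integration by parts, the last property reads
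\begin{equation}\label{supercharge}
Q(\alpha\partial_u;f)=\int\Big(\alpha\,\hat m(f)+\tfrac14C^{AB}(f)\nabla_A\nabla_B\alpha\Big).
\end{equation}

\textit{Definition 3 - The angular momentum and center of mass of a cut $f$ about a point $x\in\mathbb{M}$ are the components of the linear functional
\[
J(f,x)(Y)=Q(\xi_{Y,\,x+h[f]};f).
\]}

The cut $f$ need not be nice. The function $h[f]$ is smooth by \eqref{Dh}. For $f=f_x$, the Lorentz group in the definition is the one that preserves the nice section itself, as in \cite{Moreschi04}.

\textit{Theorem 4 - Assume (H1) and (H2). Then $J$ does not depend on the Bondi coordinates, and the following hold.}

\textit{(a) For a translation $a$, the function $a_Y=Y(a)-\frac12a\,\mathrm{div}\,Y$ is a translation, and
\[
J(f,x+a)(Y)=J(f,x)(Y)+E(f)\,a_Y^0-\mathbf{P}(f)\cdot\mathbf{a}_Y .
\]}

\textit{(b) If cuts $f_j$ converge uniformly to a cut $f$, then $J(f_j,x)\to J(f,x)$.}

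\textit{(c) If the news vanishes between $f$ and $g$, then $J(f,x)=J(g,x)$.}

\textit{(d) If the spacetime is isometric to Kerr near the cut $f$, then $J(f,\cdot)$ is the usual angular momentum and center of mass of that Kerr solution, up to the choice of origin in $\mathbb{M}$.}

\textit{Proof.} The space $\mathbb{M}$, the cut $x+h[f]$ and the charge $Q$ are all independent of the coordinates, and hence so is $J$. For any smooth function $a$,
\begin{equation}\label{shift}
\xi_{Y,b+a}=\xi_{Y,b}+\Big(Y(a)-\tfrac12a\,\mathrm{div}\,Y\Big)\partial_u .
\end{equation}
When $a$ is a translation, the last term is the bracket of $\xi_{Y,b}$ with $a\partial_u$. It is a translation because the translations form an ideal. Statement (a) now follows from \eqref{supercharge} and \eqref{bondi}.

For (b), Lemma 2(b) and \eqref{Dh} show that $h[f_j]\to h[f]$ and $Dh[f_j]\to Dh[f]$ uniformly. Thus $h[f_j]\to h[f]$ in $W^{4,q}$ for all finite $q$, and so in $C^3$. By \eqref{shift},
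\[
J(f_j,x)(Y)=Q(\xi_{Y,\,x+h[f]};f_j)+Q(\alpha_j\partial_u;f_j)
\]
with $\alpha_j\to0$ in $C^2$. The first term converges to $J(f,x)(Y)$. The second tends to zero by \eqref{supercharge}.

In (c) we have $e(f)=e(g)$, so $h[f]=h[g]$. The two charges then belong to the same symmetry, and they agree.

For (d), note that by \eqref{Dh} the cuts $x+h[f]$, $x\in\mathbb{M}$, are exactly the solutions $b$ of
\begin{equation}\label{frozen}
\hat m(f)+Db=\mu^{p(f)} .
\end{equation}
By the transformation laws of Section \ref{sec:def}, this equation has the same form in all Bondi coordinates. In the standard Bondi coordinates of Kerr, $C_{AB}=0$ and $\hat m$ is constant. Its solutions are then the shear-free cuts, whose Lorentz groups define the usual charges. $\Box$

\section{Properties of the new rest frames}

1. The sections $f_x$ exist for news of any size, and no lower bound on the Bondi mass beyond its positivity is required.

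2. They are indexed by a Minkowski space that the spacetime itself determines. They respect its causal order, and each lies within retarded time $2M_0\log2$ of its label.

3. They form a smooth family containing all nice sections when $\sup\rho<1/2$. The admissible bound rises to the optimal value $1/(2\log2-1)$ as the recoil tends to zero.

4. For every luminosity above one in geometric units, there are data for which jumps cannot be avoided.

5. The angular momenta of all cuts refer to the same space $\mathbb{M}$, so their differences have an invariant meaning. They change with the origin as in special relativity. By \eqref{frozen}, the part that is independent of the origin, namely the spin, depends only on the geometry near the cut.

\end{document}
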